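\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\pu}{{\mathbb{P}^1}}
\newcommand{\la}{\lambda}
\newcommand{\lo}{{\lambda_0}}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Prerepelling parameters and higher bifurcation currents]
{Prerepelling parameters and higher bifurcation currents: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a holomorphic family of rational maps of the Riemann sphere in which $k$
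critical points are marked, with bifurcation currents $T_1,\ldots,T_k$. By a theorem
of Dujardin, the parameters where these points fall transversely onto repelling
cycles accumulate at every point of the support of $T_1\wedge\cdots\wedge T_k$.
We give a short proof of this theorem, by induction on $k$. It uses neither laminar
currents nor measures on hyperbolic sets, and its main step is an application of the
pigeonhole principle.
\end{abstract}

\maketitle

\section*{Introduction}

Consider a holomorphic family $(f_\la)_{\la\in\La}$ of rational maps of degree
$d\geq 2$ over a complex manifold $\La$. A \emph{marked point} is a holomorphic map
$c:\La\to\pu$, the main examples being the critical points that can be followed
holomorphically. We write $f^n(c)$ for the marked point
$\la\mapsto f_\la^n(c(\la))$. Wherever the sequence $(f^n(c))$ fails to be normal,
Montel's theorem produces parameters at which $c$ is mapped into a repelling cycle.
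This does not extend to several marked points: Douady found a cubic polynomial at
which both critical points bifurcate, although no small perturbation sends both of
them to repelling cycles \cite[Example 6.13]{DF}.

The obstruction disappears if simultaneous bifurcation is measured with currents.
Each marked point has a \emph{bifurcation current}, a positive closed
$(1,1)$-current on $\La$ with continuous local potentials \cite{DeM,DF}. Given
marked points $c_1,\ldots,c_k$, with currents $T_1,\ldots,T_k$, one can therefore
form the product $T_1\wedge\cdots\wedge T_k$.

Suppose that at some parameter $\la$, each $f_\la^{n_j}(c_j(\la))$ is a repelling
periodic point, and let $p_j$ be the local holomorphic continuation of this periodic
point. The $c_j$ \emph{fall transversely onto repelling cycles} at $\la$ if the
graphs of $(f^{n_1}(c_1),\ldots,f^{n_k}(c_k))$ and $(p_1,\ldots,p_k)$ are transverse
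over $\la$. In local charts of $\pu$, this means that the $k$ functions
$f^{n_j}(c_j)-p_j$ have linearly independent differentials at $\la$.

The purpose of this note is to give a short proof of the following theorem of
Dujardin \cite[Theorem 0.1]{Du}. It was stated there for critical points; here the
marked points are arbitrary.

\begin{thm}\label{thm:main}
Let $c_1,\ldots,c_k$ be marked points in a holomorphic family of rational maps of
degree $d\geq2$, with bifurcation currents $T_1,\ldots,T_k$. Then the parameters at
which $c_1,\ldots,c_k$ fall transversely onto repelling cycles accumulate at every
point of $\supp(T_1\wedge\cdots\wedge T_k)$.
\end{thm}

For marked critical points, Buff and Epstein \cite{BE} proved that all such
parameters belong to the support. As in \cite{Du}, the two results combine to
describe it completely.

\begin{cor}
If the $c_j$ are critical, the parameters at which they fall transversely onto
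repelling cycles form a dense subset of $\supp(T_1\wedge\cdots\wedge T_k)$.
\end{cor}

The proof in \cite{Du} treats the $k$ points at once. One constructs a hyperbolic
Cantor set carrying a measure with H\"older potential, and spreads this measure along
a holomorphic motion to get a laminar current with bounded potentials. One then
proves that products of such currents are integrals of geometric intersections,
almost all of them transverse. The later versions of the theorem known to us rest on
the same construction: see Gauthier \cite[Theorem 2.2]{Ga} for marked points in
projective spaces, Favre and Gauthier \cite{FG} for polynomials, and the recent work
of DeMarco and Mavraki \cite{DM}.

We return instead to an older scheme, due to Dujardin and Favre
\cite[Theorem 6.16]{DF} (see also \cite{BB}): approximate one of the currents by
hypersurfaces, restrict the family to one of them, and repeat. The equidistribution
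theorem which drives this induction in \cite{DF} needs a global assumption on $\La$,
such as quasi-projectivity, and says nothing about transversality. Okuyama \cite{Ok}
removed the global assumption for the relations $f^n(c)=c$, with $c$ critical, but
these yield superattracting cycles. Our observation is that equidistribution becomes
very easy, in any family, once we are free to choose among infinitely many targets.
Below, $[b=a]$ is the current of integration over the divisor where two marked points
$a$ and $b$ coincide, counted with multiplicities.

\begin{thm}\label{thm:value}
Let $c$ be a marked point with bifurcation current $T$, and let
$a_1,a_2,\ldots:\La\to\dd$ be holomorphic functions with pairwise disjoint graphs.
Then for every small enough ball $B\Subset\La$ around a given parameter, there are
sequences of integers $(n_N)$ and $(j_N)$ such that
\[
d^{-n_N}\,\big[f^{n_N}(c)=a_{j_N}\big]\underset{N\to\infty}{\longrightarrow}T
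\quad\text{in }B.
\]
\end{thm}

The reason is that $f^n(c)$ cannot be close to two targets at the same parameter.
This principle is familiar from Nevanlinna theory, where Eremenko and Sodin \cite{ES}
combined it with limits of normalized potentials; the use we make of it is much
cruder. Transversality is then obtained one hypersurface at a time, by moving the
target slightly. That this destroys tangencies is an idea of Bedford, Lyubich and
Smillie \cite[Lemma 6.4]{BLS}, also used in \cite{Du} (see also \cite{EG}). We need
only a special case, which we prove in a few lines.

\medskip

The textbook facts on which we rely are listed in \S\ref{sec:prel}.
Theorem~\ref{thm:value} is proved in \S\ref{sec:value} and the transversality lemma
in \S\ref{sec:trans}. The induction is carried out in \S\ref{sec:main}.

\section{Preliminaries on currents}\label{sec:prel}

We normalize $dd^c$ by $dd^c\log\abs z=\delta_0$. Let $c$ be a marked point. Near
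any parameter, lift $f_\la$ to a homogeneous polynomial map $F_\la$ of $\cc^2$ and
$c(\la)$ to $C(\la)\in\cc^2\setminus\set0$, both holomorphic in $\la$. Put
\[
(x_n(\la),y_n(\la))=F_\la^n(C(\la)),\qquad G_n=d^{-n}\log\norm{(x_n,y_n)}.
\]
The difference $\log\norm{F_\la(X)}-d\log\norm X$ is bounded, locally uniformly in
$\la$, so $G_{n+1}-G_n=O(d^{-n})$. Hence $G_n$ converges locally uniformly to a
continuous psh function $G$. The bifurcation current of $c$ is
\[
T=dd^cG=\lim d^{-n}(f^n(c))^*\omega,
\]
where $\omega$ is the Fubini--Study form. It is unchanged if the family and the
marked point are conjugated by a M\"obius map. If the family is restricted to a
submanifold $H\subset\La$, the bifurcation current becomes $T|_H:=dd^c(G|_H)$.

\medskip

For $u$ continuous and psh, and $R$ a positive closed current, $dd^cu\wedge R$ is
the positive closed current $dd^c(uR)$. Iterating, one defines $S\wedge R$ when
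$S=T_1\wedge\cdots\wedge T_q$ is a product of bifurcation currents; for $q=0$ we set
$S=1$. We will use four standard facts.

\begin{enumerate}
\item[(P1)] \emph{If positive closed currents $R_i$ converge weakly to $R$, then
$S\wedge R_i\to S\wedge R$. In particular, if $S\wedge R\neq0$, then
$S\wedge R_i\neq 0$ for large $i$.} Indeed, the coefficients of $R_i$ converge
weakly as measures, so $uR_i\to uR$ for continuous $u$.

\smallskip
\item[(P2)] \emph{If $H$ is a smooth hypersurface, $S\wedge[H]$ is the direct image
of $T_1|_H\wedge\cdots\wedge T_q|_H$ under the inclusion.} This is immediate from
the definition.

\smallskip
\item[(P3)] \emph{$S$ gives no mass to points. If $R$ is the current of an effective
divisor with support $Z$, then $S\wedge R$ is supported in $Z$ and gives no mass to
the singular set of $Z$.} Indeed, by the Chern--Levine--Nirenberg inequality
\cite[Appendix A.3]{DS}, a psh function which is locally integrable for the trace
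measure of a positive closed current $R$ is also locally integrable for that of
$S\wedge R$. For the first assertion, apply this to $R=1$ and
$\log\norm{\la-\lo}$. For the second, apply it locally to $\log\abs h$, where $h$ is
holomorphic and vanishes on $\mathrm{Sing}(Z)$ but on no component of $Z$.

\smallskip
\item[(P4)] \emph{Let $u_i$ be psh functions on a ball, uniformly bounded from above
and converging in Lebesgue measure to a psh function $u\not\equiv-\infty$. Then
$dd^cu_i\to dd^cu$.} Indeed, no subsequence tends locally uniformly to $-\infty$, so
$(u_i)$ is relatively compact in $L^1_{\rm loc}$ \cite[Theorem 4.1.9]{Ho}, and $u$
is its only possible cluster value.
\end{enumerate}

\section{Value distribution with many targets}\label{sec:value}

\begin{proof}[Proof of Theorem \ref{thm:value}]
Take $B$ so small that the lifts of \S\ref{sec:prel} exist near $\overline B$. By
the Poincar\'e--Lelong formula, the function
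\[
u_{n,j}=d^{-n}\log\abs{x_n-a_jy_n}
\]
is a potential of $d^{-n}[f^n(c)=a_j]$, provided it is not identically $-\infty$. In
terms of the chordal distance
$\sigma([x:y],[x':y'])=\abs{xy'-x'y}/(\norm{(x,y)}\norm{(x',y')})\leq 1$, it reads
\begin{equation}\label{eq:u}
u_{n,j}=G_n+d^{-n}\log\sigma(f^n(c),a_j)+d^{-n}\log\sqrt{1+\abs{a_j}^2}.
\end{equation}
The last term lies between $0$ and $d^{-n}$.

Fix $N\geq2$. There is $\delta>0$ such that $\sigma(a_i,a_j)\geq2\delta$ on
$\overline B$ for $1\leq i<j\leq N$. Choose $n=n_N\geq N$ so large that
$d^{-n}\log\delta\geq-1/N$. The $N$ sets
\[
E_j=\set{\la\in B,\ \sigma\big(f^n_\la(c(\la)),a_j(\la)\big)<\delta},
\qquad 1\leq j\leq N,
\]
are pairwise disjoint, so one of them, say $E_{j_N}$, has volume at most
$\vol(B)/N$. By \eqref{eq:u}, the function $v_N=u_{n_N,j_N}$ satisfies
\[
v_N\leq G_{n_N}+d^{-N}\ \text{ on }B,\qquad
v_N\geq G_{n_N}-1/N\ \text{ on }B\setminus E_{j_N}.
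\]
In particular $v_N\not\equiv-\infty$. Since $G_{n_N}\to G$ uniformly on $B$, the
$v_N$ are uniformly bounded from above and converge to $G$ in measure. By (P4),
$dd^cv_N\to T$.
\end{proof}

\section{A transversality lemma}\label{sec:trans}

A multiple hypersurface splits into simple ones when its equation is perturbed by a
small function \emph{without zeros}.

\begin{lem}\label{lem:trans}
Let $B'\Subset B$ be Euclidean balls, $t$ the first coordinate, and $r\geq1$ an
integer. Let $\eps_i$ be nowhere vanishing holomorphic functions on $B$, converging
uniformly to $0$. Then for large $i$, the differential of $t^r-\eps_i$ is non-zero
at every zero of this function in $B'$.
\end{lem}

\begin{proof}
Write $\eps_i=\eta_i^r$ with $\eta_i$ holomorphic on $B$. Then $\eta_i\to0$
uniformly, so by the Cauchy estimates $\abs{\partial_t\eta_i}<1$ on $B'$ for large
$i$. At a zero of $t^r-\eta_i^r$ in $B'$ we have $\abs t=\abs{\eta_i}\neq0$, whence
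\[
\abs{\partial_t(t^r-\eta_i^r)}\geq
r\abs t^{r-1}\big(1-\abs{\partial_t\eta_i}\big)>0.\qedhere
\]
\end{proof}

\section{Landing on repelling cycles}\label{sec:main}

We now prove Theorem \ref{thm:main}. Call a marked point $a$, defined on an open
subset of $\La$, a \emph{target} if there is $\ell\geq0$ such that $p=f^\ell(a)$ is
a holomorphically moving repelling periodic point and
$(f_\la^\ell)'(a(\la))\neq0$ for all $\la$. The continuation of a repelling periodic
point is a target, with $\ell=0$. The only dynamical fact we need is that targets are
never isolated.

\begin{lem}\label{lem:targets}
Let $a$ be a target defined near $\lo$. On some neighborhood $U$ of $\lo$ there are
targets $a_1,a_2,\ldots$ converging uniformly to $a$, such that the graphs of
$a,a_1,a_2,\ldots$ are pairwise disjoint.
\end{lem}

\begin{proof}
Let $p=f^\ell(a)$ be as above, and let $m$ be its period. Take a small coordinate
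disk $D$ centered at $p(\lo)$, and then a small neighborhood $U$ of $\lo$. By the
implicit function theorem we have two families of inverse branches, holomorphic in
$(\la,z)$ near $\overline U\times\overline D$:
\begin{itemize}
\item[-] a branch $g_\la:D\to D$ of $f_\la^{-m}$ fixing $p(\la)\in D$, with
$\abs{g_\la'}\leq\theta$ for a constant $\theta<1$;
\item[-] a branch $h_\la:D\to\pu$ of $f_\la^{-\ell}$ sending $p(\la)$ to $a(\la)$.
\end{itemize}
The Julia set of $f_\lo$ has no isolated point and is the closure of the set of
repelling periodic points \cite[\S4 and \S14]{Mi}. So $D$ contains a repelling
periodic point of $f_\lo$ other than $p(\lo)$. After shrinking $U$, it has a
repelling continuation $q(\la)\in D\setminus\set{p(\la)}$. Set
\[
a_j(\la)=h_\la\big(g_\la^j(q(\la))\big).
\]
This is a target, since it is the image of $q$ under an inverse branch of
$f^{\ell+mj}$. As $g_\la$ is injective and contracting, the distances
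$|g_\la^j(q(\la))-p(\la)|$ are positive and decrease strictly to $0$, uniformly in
$\la$. Since $h_\la$ is injective, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove the following assertion by induction on $k\geq1$, for all families and all
parameter manifolds at once:
\begin{quote}
\emph{if $T_1\wedge\cdots\wedge T_k\neq0$ on $\La$, then $c_1,\ldots,c_k$ fall
transversely onto repelling cycles at some parameter of $\La$.}
\end{quote}
This is enough. Indeed, if $U$ is an open neighborhood of a point $\lo$ of the
support, the product is non-zero on $U\setminus\set\lo$ by (P3), and we apply the
assertion to this manifold.

Put $S=T_1\wedge\cdots\wedge T_{k-1}$ and $c=c_k$, and assume that
$S\wedge T_k\neq0$.

\medskip\noindent
\emph{Step 1: hitting a target.}
Pick $\lo\in\supp(S\wedge T_k)$ and a repelling periodic point of $f_\lo$, which we
place at $0$ by a M\"obius conjugacy. Lemma~\ref{lem:targets}, applied to its
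continuation, gives infinitely many targets with disjoint graphs over a neighborhood
of $\lo$. Shrinking this neighborhood and discarding finitely many targets, we may
assume that they take their values in $\dd$. By Theorem~\ref{thm:value} and (P1),
there are an integer $n$ and a target $a$, defined on a ball around $\lo$, such that
$f^n(c)\not\equiv a$ and
\[
S\wedge[f^n(c)=a]\neq0.
\]

\medskip\noindent
\emph{Step 2: hitting a target without multiplicity.}
By (P3), the support of $S\wedge[f^n(c)=a]$ contains a regular point $\la_1$ of the
hypersurface $\set{f^n(c)=a}$. Near $\la_1$ we can write $f^n(c)-a$ as a unit times
$t^r$, where $t$ is the first function of a coordinate system centered at $\la_1$
and $r\geq1$. Absorbing an $r$-th root of the unit into $t$, we get $f^n(c)-a=t^r$.

Now apply Lemma~\ref{lem:targets} to $a$ at $\la_1$. On a small ball $B$ around
$\la_1$ it gives targets $b_i:B\to\cc$ such that the functions $\eps_i=b_i-a$ have no
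zeros and tend uniformly to $0$. Let
\[
\phi_i=f^n(c)-b_i=t^r-\eps_i,
\]
and let $B'\Subset B$ be a smaller ball around $\la_1$. By (P4), applied to
$\log\abs{\phi_i}$, we have $[\phi_i=0]\to[f^n(c)=a]$. So by (P1),
$S\wedge[\phi_i=0]\neq0$ in $B'$ for large $i$. Fix such an $i$, large enough for
Lemma~\ref{lem:trans} to apply. Then $d\phi_i$ vanishes nowhere on
$H=\set{\phi_i=0}\cap B'$. Thus $H$ is a smooth hypersurface of $B'$, the divisor of
$\phi_i$ in $B'$ is reduced, and
\[
S\wedge[H]\neq0.
\]

\medskip\noindent
\emph{Step 3: restriction to $H$.}
If $k=1$, this just says that $H$ is non-empty, and we let $\la_2$ be any of its
points. If $k>1$, then $T_1|_H\wedge\cdots\wedge T_{k-1}|_H\neq0$ by (P2), and we
apply the induction hypothesis to the family $(f_\la)_{\la\in H}$. It gives a
parameter $\la_2\in H$, integers $n_j$ and repelling periodic points $p_j$, which we
continue to a neighborhood of $\la_2$ in $\La$, with the following property: the
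functions
\[
\psi_j=f^{n_j}(c_j)-p_j,\qquad 1\leq j\leq k-1,
\]
(written in local charts of $\pu$) vanish at $\la_2$, and their differentials are
linearly independent on the tangent space $T_{\la_2}H$.

Finally, $b_i$ is a target, so some $f^\ell$ maps it with non-zero derivative to a
repelling periodic point $p_k$. Near $\la_2$, the function
\[
\psi_k=f^{n+\ell}(c_k)-p_k=f^\ell(f^n(c))-f^\ell(b_i)
\]
is therefore a unit times $\phi_i$. So $\psi_k(\la_2)=0$, and $d\psi_k(\la_2)$ is a
non-zero linear form which vanishes on $T_{\la_2}H$. Hence $d\psi_1,\ldots,d\psi_k$
are linearly independent at $\la_2$, that is, $c_1,\ldots,c_k$ fall transversely onto
repelling cycles at $\la_2$.
\end{proof}

\begin{rmk}
The times $n_j$ can be made equal by iterating further, because $f_\la$ is locally
invertible along a repelling cycle. Also, Steps 1 and 2 only use that $S$ is a
product of positive closed $(1,1)$-currents with continuous potentials. So the proof
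is unchanged if each $c_j$ is iterated under its own family of rational maps over
$\La$, of its own degree $d_j\geq2$.
\end{rmk}

\end{document}
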